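\documentclass{amsart}
\usepackage{amssymb}

\def\TR{\operatorname{Tr}}
\def\per{\operatorname{per}}
\def\cyc{\operatorname{cyc}}
\newcommand{\F}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$_\blacksquare$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

\title{Enumerating permutation polynomials over finite fields by their coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many coefficients of a random permutation polynomial of
$\F$ are jointly equidistributed. Apart from one arithmetic obstruction,
any $q-2-\lfloor q/\log q\rfloor$ of them are, and two more almost surely
determine the permutation up to an additive constant. We also prove an
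asymptotic formula valid for all positions and all values of up to
$(1/4-\varepsilon)q$ coefficients. The constant $1/4$ is best possible.
\end{abstract}
\maketitle

Let $q>2$ be a power of a prime $p$. A permutation $\sigma$ of $\F$ with
$\sigma(0)=0$ is represented by exactly one polynomial of the form
$$f_\sigma(x)=\sum_{i=1}^{q-2}a_i(\sigma)x^i .$$
Split $\{1,\dots,q-2\}$ into a set $K$ of $k$ prescribed exponents and a
set $E$ of free exponents. For $a\in\F^K$ put
$$N_K(a)=\#\{\sigma\ |\ \sigma(0)=0,\ a_i(\sigma)=a_i\text{ for all }i\in K\},
\qquad \lambda=\frac{(q-1)!}{q^k}.$$
Thus $\lambda$ is the mean value of $N_K$.

The problem of Lidl and Mullen \cite{LM} of counting permutation
polynomials by degree is the case $K=\{d+1,\dots,q-2\}$, $a=0$. Konyagin
and Pappalardi \cite{KP1} proved that $N_K(0)\sim\lambda$ for $K=\{q-2\}$
(see also \cite{Das,KK}), and pointed to the problem of treating other
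positions and more coefficients. In \cite{KP2} they obtained the same
formula for the top $k$ coefficients when $k\le0.03983\,q$, together with
an estimate for other positions that depends on where these lie.

Two things can obviously prevent $N_K(a)$ from being close to $\lambda$.
One is that $\lambda$ is small. The other is the failure of
\begin{equation}\label{gcd}
\gcd\left(E\cup\{q-1\}\right)=1,
\end{equation}
since then, for some $\zeta\ne0,1$, the prescribed coefficients determine
$f_\sigma(\zeta x)-f_\sigma(x)$, which must have no nonzero root in $\F$.
Our main result shows that for almost all $a$ there is no other obstacle.

\begin{Theorem}
If \eqref{gcd} holds, then
$$\frac1{q^k}\sum_{a\in\F^K}N_K(a)^2=(\lambda^2+\lambda)\left(1+O(q^{-1/4})\right),$$
with an absolute implied constant.
\end{Theorem}

There is no restriction on $k$. The main term is the second moment of a
Poisson variable with mean $\lambda$.

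\begin{Corollary}
Let $q\to\infty$, let $K=K(q)$ be arbitrary, and put $d_0=\lfloor q/\log q\rfloor$.
\begin{enumerate}
\item[(i)] $N_K/\lambda\to1$ in mean square if and only if
$\lambda\to\infty$ and \eqref{gcd} holds for large $q$. In particular, if
\eqref{gcd} holds and $|E|\ge d_0$, then $N_K(a)\sim\lambda$ for almost all $a$.
\item[(ii)] If \eqref{gcd} holds and $|E|\le d_0-2$, then almost every
$\sigma$ with $\sigma(0)=0$ is determined by its coefficients
$a_i(\sigma)$, $i\in K$.
\item[(iii)] For all but a proportion $O(q^{-1/4})$ of the polynomials $F$
of degree at most $q-2$, the least degree of a polynomial $g$ such that
$F+g$ permutes $\F$ is $d_0-1$ or $d_0$.
\end{enumerate}
\end{Corollary}

The following rounded values of $\lambda$ illustrate the transition.\medskip

\begin{center}
\begin{tabular}{|r|r|r|r|r|r|r|} \hline
$q$ & 7 & 8 & 9 & 11 & 13 & 16\\ \hline
$d_0$ & 3 & 3 & 4 & 4 & 5 & 5\\ \hline
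$|E|=d_0-2$ & 0.30 & 0.15 & 0.68 & 0.19 & 0.59 & 0.07\\ \hline
$|E|=d_0$ & 14.7 & 9.8 & 55.3 & 22.5 & 99.2 & 19.0\\ \hline
\end{tabular}
\end{center}\medskip

If no exceptional $a$ is allowed, the threshold is different.

\begin{Theorem}
Let $0<\varepsilon\le1/20$ and $k\le(1/4-\varepsilon)q$. Then for every
$K$ of size $k$ and every $a\in\F^K$,
$$N_K(a)=\lambda\left(1+O_\varepsilon(q^{-\varepsilon})\right).$$
On the other hand, if $q\equiv1\pmod4$ and $K$ consists of the $(q-1)/4$
exponents $i\equiv2\pmod4$, then $N_K(a)\ge(1+10^{-8})\lambda$ for some $a$.
\end{Theorem}

The proofs use exponential sums over permutations. From Eberhard, Manners
and Mrazovi\'c \cite{EMM} and Eberhard \cite{Eb} we take the division of
these sums according to the multiplicities of the frequencies, and the use
of Parseval's identity on classes of rearrangements. Lemma~1 is a
weighted form of the Gaussian argument of \cite[Theorem 4.1]{EMM}, which,
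like \cite{KP1}, rests on the inequality between arithmetic and geometric
means; see \cite{HN} for related bounds on permanents. Certain linear
images of a random permutation have been studied with the same sums by
Dinur \cite{Di}. Here the frequencies range over an arbitrary cyclic
code, and in Theorem~1 its rate can be as large as $1-(1+o(1))/\log q$.

\head{The exponential sums.}
We may assume that $q$ is large. We write $\ell=\log q$,
$\psi(y)=e^{2\pi i\TR(y)/p}$ and $(q)_m=q!/(q-m)!$. The letter $c$ denotes
positive absolute constants, not always the same. From now on $\sigma$ is
uniformly distributed over all $q!$ permutations of $\F$.

For functions $\xi,f:\F\to\F$ let $\langle\xi,f\rangle=\sum_x\xi(x)f(x)$. Put
$$S(\xi)=\E\,\psi(\langle\xi,\sigma\rangle),\qquad \Omega=q^q/q!.$$
Let $n_b=n_b(\xi)$ be the number of $x$ with $\xi(x)=b$. Then $\xi$ has
$\mu(\xi)=q!/\prod_bn_b!$ rearrangements, and $S$ has the same value on
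all of them. Since $\sum_{y\in\F}y=0$, adding a constant to $\xi$ does not
change $S(\xi)$. Replacing $\sigma$ by $\sigma+y$ shows that $S(\xi)=0$
unless $\sum_x\xi(x)=0$. By orthogonality, for every $h:\F\to\F$,
\begin{equation}\label{pars}
\sum_\xi|S(\xi)|^2\psi(\langle\xi,h\rangle)=\Omega\,\PP(\sigma+h\text{ is a permutation}).
\end{equation}
In particular $\sum_\xi|S(\xi)|^2=\Omega$.

Let $\C$ be the space of functions spanned by $1$ and the $x^i$, $i\in E$.
Its dimension is $D=|E|+1$, and $\Omega/|\C|=1/\lambda$. The orthogonal
space $\C^\perp$ is spanned by $1$ and the $x^{q-1-i}$, $i\in K$. With
$f_a=\sum_{i\in K}a_ix^i$, there are $qN_K(a)$ permutations in $f_a+\C$. Hence
\begin{equation}\label{fourier}
N_K(a)=\frac\lambda q\sum_{\xi\in\C^\perp}S(\xi)\psi(-\langle\xi,f_a\rangle),
\end{equation}
and
\begin{equation}\label{sigma}
\frac1{q^k}\sum_aN_K(a)^2=\lambda^2\Sigma,\qquad\text{where }\
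\Sigma=\frac1q\sum_{\xi\in\C^\perp}|S(\xi)|^2.
\end{equation}

\begin{Lemma}
Let $u\ge0$ and $\rho:\F\to[0,\infty)$. Let $h_j(\rho)$ be the complete
homogeneous symmetric polynomial of degree $j$ in the numbers $\rho(b)$. Then
$$\sum_\xi|S(\xi)|^2\prod_x\bigl(u+\rho(\xi(x))\bigr)\le
\sum_{j=0}^q\frac{(qu)^{q-j}}{(q-j)!}\,h_j(\rho).$$
\end{Lemma}

\noindent\textbf{Proof.} The left side equals $\Omega\per(uI+A)$, where
$A_{y,y'}=q^{-1}\sum_b\rho(b)\psi(b(y-y'))$. Let $G_b$ be independent
standard complex Gaussians. The variables
$Z_y=q^{-1/2}\sum_b\rho(b)^{1/2}G_b\psi(by)$ have covariance matrix $A$.
By Wick's formula \cite[\S3.1.4]{Ba}, $\E\prod_{y\in Y}|Z_y|^2$ is the
permanent of the principal submatrix of $A$ indexed by $Y$. Therefore
$$\per(uI+A)=\E\prod_y(u+|Z_y|^2)\le\E\Bigl(u+\frac1q\sum_b\rho(b)|G_b|^2\Bigr)^q,$$
by the inequality of the means and $\sum_y|Z_y|^2=\sum_b\rho(b)|G_b|^2$.
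Now expand, and use $\E(\sum_b\rho(b)|G_b|^2)^j=j!\,h_j(\rho)$.\done

Take for $\rho$ the indicator of a nonempty set $V\subseteq\F$. We get
\begin{equation}\label{mass}
\sum_{\#\{x\,|\,\xi(x)\notin V\}=t}|S(\xi)|^2\le(q+1)^{|V|-1}B(t),\qquad
B(t)=\inf_{u>0}\frac{e^{qu}}{(1+u)^{q-t}u^t}.
\end{equation}
Here $B(0)\le1$, and the choices $u=\sqrt{t/q}$ and $u=1$ give
\begin{equation}\label{B}
B(t)\le(4eq/t)^{t/2},\qquad B(t)\le e^q2^{t-q}.
\end{equation}
Next take $u=0$, $\rho(0)=1$, and $\rho(b)=n_b/(n_b+1)$ for $b\ne0$. Then
$h_q(\rho)\le\prod_{b\neq0}(n_b+1)$, so
\begin{equation}\label{point}
\mu(\xi)|S(\xi)|^2\le\prod_{b\ne0,\ n_b>0}\frac{(n_b+1)^{n_b+1}}{n_b^{n_b}}.
\end{equation}
Each factor is at most $e(n_b+1)$ and at most $4^{n_b}$. Also, as
$n!\,e^n/n^n$ is increasing and at most $e\sqrt n$ for $n\ge1$,
\begin{equation}\label{type}
\mu(\xi)\prod_b(n_b/q)^{n_b}\ge\prod_{b\ne0,\ n_b>0}(e\sqrt{n_b})^{-1}.
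\end{equation}

Finally, suppose that $\xi$ has support $W$ with $|W|=m$. The usual sieve
for distinct coordinates (see \cite[\S3]{EMM}) gives
\begin{equation}\label{sieve}
S(\xi)=\frac1{(q)_m}\sum_\alpha\operatorname{sgn}(\alpha)\,q^{\cyc(\alpha)}.
\end{equation}
The sum is over the permutations $\alpha$ of $W$ such that $\xi$ has sum
zero on every cycle, and $\cyc(\alpha)$ is the number of cycles.

\head{Proof of Theorem 1.}
We must show that $\Sigma=(1+1/\lambda)(1+O(q^{-1/4}))$. It is enough to
do so when $q^{-2}\le\lambda\le q^2$, as we now check. By Stirling's formula,
\begin{equation}\label{stir}
\lambda\sim\sqrt{2\pi}\,q^{|E|+3/2-q/\ell}.
\end{equation}
If $\lambda>q^2$, pass to a subset of $E$ for which $q\le\lambda\le q^2$.
We can preserve \eqref{gcd}, since at most $\log_2q$ elements of $E$ are
needed for it. This can only increase $\Sigma$, and always $\Sigma\ge1$.
If $\lambda<q^{-2}$, enlarge $E$ until $q^{-2}\le\lambda\le q^{-1}$. This
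can only increase $\lambda\Sigma=\sum_aN_K(a)^2/(q-1)!$, which is also at
least $1$.

So assume $q^{-2}\le\lambda\le q^2$. Then
$$D=q/\ell+O(1),\qquad s:=\lceil(q-1)/D\rceil+1=\ell+O(1),\qquad sD\ge q.$$
For $x\in\F$ let $\gamma(x)\in\C^*$ be evaluation at $x$. Thus
$\xi\in\C^\perp$ means $\sum_x\xi(x)\gamma(x)=0$. Fix a generator of
$\F^*$, and call a set of $D$ consecutive powers of it a \emph{window}.
By Vandermonde's determinant, $\gamma$ maps each window onto a basis of
$\C^*$. Hence $\F$ splits into $s$ sets on each of which the $\gamma(x)$
are linearly independent. This has two consequences. First, a subspace of
$\C^*$ of dimension $r$ contains $\gamma(x)$ for at most $rs$ points $x$.
Second, by H\"older's inequality, for every $g:\F\to[0,\infty)$,
\begin{equation}\label{holder}
\E_{f\in\C}\prod_xg(f(x))\le\bigl(\E_{y\in\F}\,g(y)^s\bigr)^{q/s}.
\end{equation}
We also put $\varphi_f(b)=q^{-1}\sum_x\psi(bf(x))$.

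Set
$$L=\ell^6,\qquad M=\ell^{12},\qquad\theta=\ell^{-1/2}.$$
Call a value $b$ of $\xi$ \emph{rare} if $n_b\le L$. Let $t=t(\xi)$ be the
number of $x$ for which $\xi(x)$ is rare, and let $m=m(\xi)=q-\max_bn_b$.
We say that $\xi$ is \emph{sparse} if $m\le M$, \emph{generic} if
$t>(1-\theta)q$, and \emph{intermediate} otherwise.

Call $\xi$ \emph{normalized} if $n_0=\max_bn_b$. The $q$ constant
functions contribute $1$ to $\Sigma$. To bound the contribution of the
other non-generic $\xi$, we may drop the factor $1/q$ in \eqref{sigma} and
sum over normalized $\xi$ only. For such a $\xi$, the values that are not
rare are $0$ and at most $m/L$ others. There are at most $q^{m/L}$
possibilities for this set. So \eqref{mass} gives, for $t\le(1-\theta)q$,
\begin{equation}\label{class}
\sum_{\substack{\xi\text{ normalized}\\m(\xi)=m,\ t(\xi)=t}}|S(\xi)|^2\le q^{3m/L}B(t).
\end{equation}

\head{The sparse terms.}
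Let $\xi$ have support $W$, with $1\le|W|=m\le M$. No $\alpha$ in
\eqref{sieve} has a fixed point. If $R$ is the union of the cycles of
$\alpha$ of length at least $3$, then $\cyc(\alpha)\le m/2-|R|/6$, and
there are at most $M^{|R|}$ possibilities for $\alpha$ on $R$. Let
$\nu(R)$ be the number of partitions of $W\setminus R$ into pairs on which
$\xi$ has sum zero. Since $\sum_{R\subseteq W}M^{-|R|}\le e$, Cauchy's
inequality gives
$$|S(\xi)|^2\ll q^{-m}\Bigl(\sum_{R\subseteq W}(Mq^{-1/6})^{|R|}\nu(R)\Bigr)^2
\ll q^{-m}\sum_{R\subseteq W}(M^3q^{-1/3})^{|R|}\nu(R)^2.$$
Two pairings counted by $\nu(R)$ split $W\setminus R$ into alternating
cycles, on each of which $\xi$ takes the values $b,-b,\dots,b,-b$ for some
$b\neq0$. We therefore introduce two kinds of \emph{pieces}.
\begin{itemize}
\item A point $x$. It has weight $M^3q^{-4/3}$ and vector $\gamma(x)$.
\item A cycle $x_1,\dots,x_{2j}$ of $2j\le M$ distinct points, with edges
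coloured alternately by the two pairings. It has weight $q^{-2j}$ and
vector $\pm\sum_i(-1)^i\gamma(x_i)$. There are $(q)_{2j}/(2j)$ such
cycles. For $j=1$ they are unordered pairs.
\end{itemize}
The total weight of all pieces is at most $\Lambda_0=\log M$. Suppose that
the vectors of $n$ disjoint pieces have rank $r$. Then at most $q^{n-r}$
elements of $\C^\perp$ are compatible with these pieces, and none if
$r=n$. So the nonconstant sparse terms contribute to $\Sigma$ at most a
constant times
\begin{equation}\label{pieces}
\sum q^{n-r}\prod(\text{weights}),
\end{equation}
the sum being over sets of $n\le M$ pieces with $r<n$.

For $\zeta\in\F^*$ let $d(\zeta)$ be the number of $i\in E$ with
$\zeta^i\ne1$. Call a pair $\{x,\zeta x\}\subseteq\F^*$ \emph{degenerate}
if $d(\zeta)<|E|/20$.

\begin{Lemma}
Let $U\subseteq\C^*$ be a subspace of dimension at most $M$. The pieces
that are not degenerate pairs and whose vectors lie in $U$ have total
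weight at most $q^{-4/3}\ell^{O(1)}$.
\end{Lemma}

\noindent\textbf{Proof.} There are at most $Ms$ such points, and at most
$(M+1)s$ such pairs containing $0$.

Consider the cycles of length $2j\ge4$. Their total weight is at most the
probability that $\sum_i(-1)^i\gamma(x_i)\in U$ for independent uniform
$x_i$. This equals $\E|\varphi_f(1)|^{2j}\le\E|\varphi_f(1)|^4$, where
$f$ is uniform in the annihilator of $U$. In each of our $s$ sets, the
values $f(x)$ are independent and uniform once at most $M$ points are
removed. By Minkowski's inequality, $q\varphi_f(1)$ has $L^4$ norm at most
$s(2\sqrt q+M)$. So the weight is $O(s^4q^{-2})$ for each $j$.

It remains to show that the set
$$\Gamma=\{(x,\zeta)\in\F^*\times\F^*\ |\ d(\zeta)\ge|E|/20,\ \gamma(\zeta x)-\gamma(x)\in U\}$$
has at most $\ell^{O(1)}$ elements. Each $x$ occurs at most $(M+1)s$
times. For fixed $\zeta$, the vectors $\gamma(\zeta x)-\gamma(x)$ have
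coordinates $(\zeta^i-1)x^i$. They are independent when $x$ runs over
$d(\zeta)$ consecutive powers of the generator, so each $\zeta$ occurs
$O(Ms)$ times. Thus $\Gamma$ has a subset $\Gamma'$ of size
$\Delta\gg|\Gamma|/(Ms)$ in which all the $x$ are distinct and all the
$\zeta$ are distinct. We may assume $\Delta\ge8s$.

For $b\in\F^*$, the map $\gamma(x)\mapsto\gamma(bx)$ extends to a linear
automorphism of $\C^*$. Let $U^b$ be the image of $U$. Given a subspace
$U'$ of dimension at most $D/2$, divide $\F^*$ into classes according to
$\gamma(x)\bmod U'$. There are at least $D/2$ classes, and at most
$q/(4s)\le D/4$ of them have more than $4s$ elements. Call the others
small. If $y$ lies in a small class, then $\zeta y$ lies outside that
class for at least $\Delta/2$ of the $(x,\zeta)\in\Gamma'$.

Write $y=bx$ and average over $b$. For some $b$ there are at least
$D\Delta/(8q)\ge\Delta/(8s)$ elements $(x,\zeta)\in\Gamma'$ such that
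$bx$ is in a small class and $\zeta bx$ is in a different class. These
points $bx$ are distinct, so they meet at least $\Delta/(32s^2)$ classes.
Each of those classes merges with another when $U'$ is replaced by
$U'+U^b$. Hence the number of classes drops by at least $\Delta/(64s^2)$.

Starting from $U'=0$, we can do this $\lfloor D/(2M)\rfloor$ times. As
there are fewer than $q$ classes at the start, $\Delta\ll Ms^3$.\done

We now count the degenerate pairs. Let $\chi$ be a character of $\F^*$ of
order $q-1$. Then $\sum_\zeta|\sum_{i\in E}\chi(\zeta)^i|^2=(q-1)|E|$, and
the inner sum has modulus at least $0.9|E|$ when $d(\zeta)<|E|/20$. So
there are at most $1.24\,\ell$ such $\zeta$, and at most $0.62\,\ell q$
degenerate pairs. By \eqref{gcd} their vectors are nonzero. Hence the
nonempty sets of degenerate pairs, with the weights used in
\eqref{pieces}, contribute at most
$$\sum_{n\ge1}\frac{(0.62\,\ell q)^n}{n!}\,q^{-2n}q^{n-1}\le q^{-0.38}.$$

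For a general set in \eqref{pieces}, list the degenerate pairs first, and
average over all orders of the other pieces. The factor $q^{n-r}$ consists
of one factor $q$ for each piece whose vector lies in the span of the
earlier ones. By Lemma~2, summing over a later piece of this kind gives at
most $\Lambda_1=q^{-1/3}\ell^{O(1)}$, the factor $q$ included. Summing over
any other later piece gives at most $\Lambda_0$. If there is no degenerate
pair, at least one piece is of the first kind. So \eqref{pieces} is at most
$$q^{-0.38}e^{\Lambda_0+\Lambda_1}+e^{\Lambda_0}(e^{\Lambda_1}-1)\ll q^{-1/4}.$$

\head{The intermediate terms.}
Let $\xi$ be normalized, with $m>M$ and $t\le(1-\theta)q$. Let $P(\xi)$ be
the proportion of its rearrangements that lie in $\C^\perp$. We prove that
\begin{equation}\label{inter}
q^{3m/L}B(t)P(\xi)\le e^{-\ell^2}.
\end{equation}
By \eqref{class}, the intermediate terms then contribute $O(1/q)$ to $\Sigma$.

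\medskip\noindent\emph{Case 1: $t\le m/\ell^3$.}
Choose the values $\xi'(x)$ independently, each equal to $b$ with
probability $n_b/q$. Put $g(y)=|\sum_b(n_b/q)\psi(by)|\le1$. By
orthogonality and \eqref{holder},
$$\PP(\xi'\in\C^\perp)\le\E_{f\in\C}\prod_xg(f(x))\le(\E\,g^2)^{q/s}
=\Bigl(\sum_b\frac{n_b^2}{q^2}\Bigr)^{q/s}\le e^{-m/s}.$$
Since $\xi$ has at most $t+m/L$ nonzero values, \eqref{type} shows that
$\xi'$ is a rearrangement of $\xi$ with probability at least $q^{-t-m/L}$.
Hence $P(\xi)\le q^{t+m/L}e^{-m/s}$. As $B(t)\le q^t$, the left side of
\eqref{inter} is at most $e^{-m/(2\ell)}$.

\medskip
In the remaining cases $t>m/\ell^3$. Then $t>\ell^9$ and
$q^{3m/L}\le e^{3t/\ell^2}$.

\medskip\noindent\emph{Case 2: $t\le q/\ell^9$.}
Here $m\le q/2$. Let $b_1,\dots,b_t$ be the rare values, listed with
multiplicity. They are nonzero. In a random rearrangement, fix the places
of the other nonzero values. Each choice $x_1,\dots,x_t$ of places for the
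$b_i$ then has probability at most $(2/q)^t$, and membership in $\C^\perp$
prescribes $\sum_ib_i\gamma(x_i)$. By orthogonality and the inequality of
the means,
$$P(\xi)\le2^t\,\E_{f\in\C}\prod_{i=1}^t|\varphi_f(b_i)|\le(4L/t)^{t/2}\,\E X^t,
\qquad X^2=\sum_{b\text{ rare}}|\varphi_f(b)|^2.$$
The unit sphere of a complex space of dimension at most $t$ has a
$\frac12$-net of at most $25^t$ points $w$. Thus
$$X\le\frac2q\max_w\sum_xg_w(f(x)),\qquad
g_w(y)=\operatorname{Re}\sum_{b\text{ rare}}w_b\psi(by).$$
We have $\E g_w=0$, $\E g_w^2\le1$ and $|g_w|\le\sqrt t$. So for
$\eta=\min(\sqrt{t/q},1/\sqrt t)$ we have $\E e^{\eta g_w}\le e^{\eta^2}$.
Applying \eqref{holder} to $e^{\eta g_w/s}$ gives
$$\E\exp\left(\frac{\eta qX}{2s}\right)\le25^te^{\eta^2q/s}\le(25e)^t,$$
and therefore $\E X^t\le(cst/(\eta q))^t$. Since
$\eta\sqrt q\ge\ell^{9/2}$, the first bound in \eqref{B} yields
$$B(t)P(\xi)\le\left(\frac{cs\sqrt L}{\eta\sqrt q}\right)^t\le(c\ell^{-1/2})^t.$$
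This proves \eqref{inter}.

\medskip\noindent\emph{Case 3: $t>q/\ell^9$.}
In a random rearrangement, the places of the rare values form a uniformly
random set $W$ of size $t$. Let $r=r(W)\ge t/s$ be the rank of
$\gamma(W)$, and choose $I\subseteq W$ indexing a basis. Fix the
rearrangement outside $I$. It has at least $r!/L^r$ equally likely
completions, and at most one of them lies in $\C^\perp$. Now
$L^r/r!\le q^{-(1-\delta)r}$ with $\delta=17(\log\ell)/\ell$. By Jensen's
inequality,
$$P(\xi)\le Q^{1-\delta},\qquad Q=\E_W\,q^{-r(W)}.$$
The probability that a random $f\in\C$ vanishes on $W$ is $q^{-r(W)}$. So
by \eqref{holder}, for every $z>0$,
\begin{equation}\label{rank}
\binom qtz^tQ\le\E_{f\in\C}(1+z)^{\#\{x\,|\,f(x)=0\}}\le\left(1+\frac{(1+z)^s}q\right)^{q/s}.
\end{equation}

Put $\tau=t/q$. If $\tau\ge2/3$, take $z=\tau/(1-\tau)$. Then
$(1+z)^s\ge q$ and $\binom qtz^t\ge(1+z)^q/(q+1)$, so
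$$Q\le(q+1)(2/q)^{q/s}=e^{-q+O(q/\ell)}.$$
By the second bound in \eqref{B}, the left side of \eqref{inter} is at
most $2^{-\theta q}e^{O(\delta q)}$. This suffices, as $\delta=o(\theta)$.

If $\tau<2/3$, take $z=3/2$. Since $(5/2)^s\ll q^{0.92}$, the right side
of \eqref{rank} is $e^{o(t)}$. Let
$H=-\tau\log\tau-(1-\tau)\log(1-\tau)$. Then $\binom qt\ge e^{qH}/(q+1)$
and $\delta qH=o(t)$. Hence
$$\log P(\xi)\le-qH-t\log(3/2)+o(t).$$
On the other hand, the choice $u=\tau$ in \eqref{mass} gives
$$\log B(t)\le qH+t-(q-t)\log\frac{1+\tau}{1-\tau}\le qH+t-2t(1-\tau)\le qH+\frac t3.$$
As $\log(3/2)>2/5$, the left side of \eqref{inter} is at most $e^{-t/20}$.
This completes the proof of \eqref{inter}.

\head{The generic terms.}
Put
$$T(f)=\sum_{\xi\text{ generic}}|S(\xi)|^2\psi(\langle\xi,f\rangle).$$
This function is invariant under rearrangement of $f$. The generic terms
contribute to $\Sigma$ exactly
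\begin{equation}\label{poisson}
\frac1{q|\C|}\sum_{f\in\C}T(f).
\end{equation}
By \eqref{class} and \eqref{B}, the sum of $|S(\xi)|^2$ over all
non-generic $\xi$ is at most $q(q+1)^2q^{3q/L}e^q2^{-\theta q}\ll\Omega/q$.
So $T(f)=\Omega(1+O(1/q))$ for constant $f$, and the constant $f$
contribute $\lambda^{-1}(1+O(1/q))$ to \eqref{poisson}.

A generic $\xi$ has $\mu(\xi)\ge q!/(L^qq^{\theta q})$, and always
$\mu(\xi)|S(\xi)|^2\le\Omega$. By Parseval's identity,
$$\mu(f)|T(f)|^2\le q^q\sum_{\xi\text{ generic}}|S(\xi)|^4
\le\Omega^3L^qq^{\theta q}\le q^{2\theta q}.$$
Hence the $f$ with $\mu(f)\ge q^{3\theta q}$ contribute at most
$q^{-\theta q/2}$. For the remaining $f$ we use the following bound.

\begin{Lemma}
Suppose that there are $j\le q/4$ disjoint sets of size $n\ge2$, on each
of which $f$ takes one value $n-1$ times and another value once. Then
$$|T(f)|\le\Omega\left(\frac1n+\frac{44j}q\right)^{j/2}.$$
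\end{Lemma}

\noindent\textbf{Proof.} Let $f'$ and $f''$ be independent random
rearrangements of $f$ within these sets, and put $h=f'-f''$. Since
$T(f)=\E\,T(f')$, Cauchy's inequality and \eqref{pars} give
$$|T(f)|^2\le\Omega\sum_\xi|S(\xi)|^2\bigl|\E\,\psi(\langle\xi,f'\rangle)\bigr|^2
=\Omega^2\,\PP(\sigma+h\text{ is a permutation}).$$
The support $W$ of $h$ has $2i$ elements, where $i$ is binomial with
parameters $j$ and $1-1/n$. Fix $h$ with $i\geq1$. If $\sigma+h$ is a
permutation, then $\sigma+h=\sigma\circ\alpha$ for a permutation $\alpha$
that moves exactly the points of $W$. Given $\alpha$, the restriction of
$\sigma$ to $W$ is determined by one value on each cycle. The exponential
generating function of derangements by number of cycles is
$\exp(q\sum_{r\ge2}z^r/r)$, which is at most $e^{qz^2}$ for $0\le z\le1/2$.
Taking $z=\sqrt{i/q}$, we see that the probability for this $h$ is at most
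$$\frac1{(q)_{2i}}\sum_\alpha q^{\cyc(\alpha)}\le
\left(\frac2q\right)^{2i}(2i)!\,z^{-2i}e^{qz^2}\le\left(\frac{44j}q\right)^i.$$
Averaging over $i$ proves the lemma.\done

First consider the $f\in\C$ with $1\le m=m(f)\le q\ell^{-1/8}$. Lemma~3
applies with $j=m$ and $n=\lfloor q/m\rfloor$, and gives
$|T(f)|\le\Omega(46m/q)^{m/2}$. To count these $f$, subtract the most
frequent value. Some window contains at most $mD/(q-1)$ points of the
support, and the values on that window determine the function. It follows
that $m\ge(q-1)/D\ge\ell/2$, and that the number of $f$ with given $m$ is
at most $q^2(Dq)^{mD/(q-1)}\le e^{7m}$. The sum of $|T(f)|$ over all these
$f$ is therefore $O(\Omega/q)$.

Finally let $m=m(f)>q\ell^{-1/8}$ and $\mu(f)<q^{3\theta q}$. A maximal
family of disjoint pairs on which $f$ is nonconstant covers at least $m$
points. So Lemma~3 applies with $n=2$ and $j=\lfloor m/200\rfloor$, and
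$$|T(f)|\le\Omega\exp(-cq\ell^{-1/8}).$$
To count these $f$, put $\kappa=\ell^{-1/4}$. With $n_b=n_b(f)$ we have
$\prod_x(q/n_{f(x)})\le\Omega\mu(f)\le q^{4\theta q}$. Hence at most
$4\kappa q$ points $x$ satisfy $n_{f(x)}\le q^{1-\kappa}$, and some window
contains at most $5\kappa D$ of them. At the other points $f$ takes at
most $q^\kappa$ values. Choosing the window, this set of values, the
exceptional points of the window and the values on the window, we find at most
$$q\cdot q^{q^\kappa}\cdot2^D\cdot q^{6\kappa D}=\exp(O(q\ell^{-1/4}))$$
functions. The sum of $|T(f)|$ over them is again $O(\Omega/q)$.

So \eqref{poisson} equals $\lambda^{-1}(1+O(1/q))+O(1/q)$. Adding the
three kinds of terms, we obtain
$$\Sigma=1+\frac1\lambda+O\left(q^{-1/4}+\frac1{q\lambda}\right),$$
and Theorem~1 follows.\done

\head{Proof of the Corollary.}
By \eqref{stir}, $\lambda\gg q^{1/2}$ if $|E|\ge d_0$, and
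$\lambda\ll q^{-1/2}$ if $|E|\le d_0-2$. Under \eqref{gcd}, Theorem~1 shows
that the mean of $(N_K/\lambda-1)^2$ is
$\lambda^{-1}+O(q^{-1/4}(1+\lambda^{-1}))$.

Suppose instead that the greatest common divisor in \eqref{gcd} is $n>1$,
and let $\zeta$ have order $n$. A permutation counted by $N_K(a)$ satisfies
$f_\sigma(\zeta x)-f_\sigma(x)=f_a(\zeta x)-f_a(x)$. For random $a$, the
right side is uniform among the functions on $\F^*$ with sum zero on each
coset of $\langle\zeta\rangle$. It has no zero with probability at most
$(1-1/q)^{(q-1)/2}$. So $N_K(a)=0$ for at least a third of all $a$. This
proves (i).

Under the hypotheses of (ii), the average of $N_K(a(\sigma))$ over the
permutations fixing $0$ is $\lambda\Sigma=1+O(q^{-1/4})$, which proves (ii).

For (iii), take $E=\{1,\dots,d\}$ and let $a$ be the vector of
coefficients of $F$ in $K$. A suitable $g$ of degree at most $d$ exists
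exactly when $N_K(a)>0$. For $d=d_0$ this fails with probability
$O(q^{-1/4})$, by Chebyshev's inequality. For $d=d_0-2$ it holds with
probability at most $\lambda\ll q^{-1/2}$.\done

\head{Proof of Theorem 2.}
By summing over further coefficients, we may assume that
$k=\lfloor(1/4-\varepsilon)q\rfloor$. Then $k+1\ge q/5$, and
$r=(q-1)/(k+1)\ge4+16\varepsilon$ for large $q$. Restriction to any $k+1$
consecutive powers of a generator of $\F^*$ is a bijection from $\C^\perp$
to $\F^{k+1}$. H\"older's inequality over these $q-1$ sets gives, for
every $g:\F\to[0,1]$,
\begin{equation}\label{dual}
\sum_{\xi\in\C^\perp}\prod_xg(\xi(x))\le\Bigl(\sum_bg(b)^r\Bigr)^{k+1}.
\end{equation}

By \eqref{fourier}, $|N_K(a)/\lambda-1|$ is at most the sum of $|S(\xi)|$
over the normalized $\xi\in\C^\perp$ with $m=m(\xi)\ge1$. By \eqref{point}
and \eqref{type},
$$|S(\xi)|^2\le\prod_x\frac{n_{\xi(x)}}q\prod_{b\ne0,\ n_b>0}15n_b^2.$$
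Keep $L=\ell^6$. Let $V$ consist of $0$ and the $b$ with $n_b>L$, and let
$t$ be the number of $x$ with $\xi(x)\notin V$. Then
$$|S(\xi)|\le q^{2m/L-\varepsilon t}\prod_xg(\xi(x)),\qquad
g(b)=\begin{cases}(n_b/q)^{1/2}&\text{if }b\in V,\\
q^\varepsilon(15L^3/q)^{1/2}&\text{if }b\notin V.\end{cases}$$
Since $(1/2-\varepsilon)(4+16\varepsilon)>2$, we have $g(b)^r\le q^{-2}$
for $b\notin V$. Also
$\sum_{b\in V}g(b)^r\le\sum_b(n_b/q)^2\le1-m/q$. So the right side of
\eqref{dual} is at most $e^{-(m-1)/5}$.

Given $m$, there are at most $q^{2m/L}$ choices for $V$ and the $n_b$ with
$b\in V$, and these determine $g$ and $t$. Moreover $t=m$ when $m\le L$.
Hence
$$\left|\frac{N_K(a)}\lambda-1\right|\ll
\sum_{1\le m\le L}q^{4m/L-\varepsilon m}e^{-m/5}+\sum_{m>L}q^{4m/L}e^{-m/5}
\ll q^{-\varepsilon}.$$

Now let $q\equiv1\pmod4$ and $K=\{i\ |\ i\equiv2\bmod4\}$. Let
$\iota^2=-1$, and let $\mathcal D$ be the space of functions with
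$\xi(\iota x)=-\xi(x)$. Then $f_a$ runs over $\mathcal D$, and $\C^\perp$
is the direct sum of $\mathcal D$ and the constants. On each of the $k$
cosets of $\langle\iota\rangle$ in $\F^*$, an element of $\mathcal D$ takes
values $b,-b,b,-b$.

Choose $f_a$ at random, independently on each coset: it vanishes there
with probability $z$, and otherwise is uniform. By \eqref{fourier},
$$\E\,N_K(a)=\lambda\sum_{t\ge0}F_tz^t,$$
where $F_t$ is the sum of $S(\xi)$ over the $\xi\in\mathcal D$ that are
nonzero on exactly $t$ cosets. We have $F_0=1$, and by \eqref{sieve}
$$F_1=k(q-1)\frac{2q^2-6q}{(q)_4}=\frac{q-1}{2(q-2)}>\frac12.$$

To bound $F_t$, let $j_\beta$ be the number of cosets on which the set of
values of $\xi$ is $\beta=\{b,-b\}$, where $b\ne0$. Then
$n_b=n_{-b}=2j_\beta$. By \eqref{point} and $(q)_{4t}\ge(q/e)^{4t}$,
$$|S(\xi)|\le(4e/q)^{2t}\prod_\beta(2j_\beta)!\le(8e/q)^{2t}\prod_\beta j_\beta!^2.$$
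At most $q^t/\prod j_\beta!$ functions $\xi$ have given $(j_\beta)$. If
exactly $v$ of the $j_\beta$ are nonzero, then $\prod j_\beta!\le q^{t-v}$,
and there are at most $q^v\binom{t-1}{v-1}$ such families. Therefore
$|F_t|\le(128e^2)^t\le1000^t$. With $z=10^{-7}$ we get
$\E\,N_K(a)\ge(1+10^{-8})\lambda$, and the proof is finished.\done

\head{Conclusion.}
Theorem~1 does not identify the exceptional vectors $a$. In particular it
says nothing about $a=0$, so the problem of Lidl and Mullen for degrees
near $q/\log q$ remains open. The zero vector really can be exceptional:
by Hermite's criterion, there is no permutation polynomial of degree $d>1$
dividing $q-1$.

Two further questions are left. The first is whether $N_K(a)$, for random
$a$ and under \eqref{gcd}, has a Poisson limit when $\lambda$ converges.
The second is whether $N_K(a)>0$ for all $K$ and $a$ when
$k\le(1/2-\varepsilon)q$ and $q$ is large. The constant $1/2$ could not be
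increased, since for odd $q$ a permutation polynomial cannot be an even
function.

\end{document}
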